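# Set similarity search for skewed and dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCauley, Mikkelsen and Pagh gave a data structure for correlated queries on random sets with independent items of unequal frequencies. We lower their exponent and replace independence by conditions on set sizes and pairwise intersections. The main step is a data structure for arbitrary data and adversarial queries that attains the exponent previously known only for random data with equal frequencies. It beats both Chosen Path and Andoni–Razenshteyn hashing whenever the lower similarity threshold is below 1/2. For independent items, we also give an explicit formula for the optimal data-independent hashing exponent.

## 1. Problems and results

We identify subsets of $[d]$ with vectors in $\{0,1\}^d$. The data set $S$ consists of $n$ sets of total size $\|S\|$. *Exponent $\rho$* means query time about $n^\rho$ and space about $n^{1+\rho}$. We use a RAM with words of $\Omega(\log nd)$ bits and treat arithmetic on probabilities as unit cost. As in [MMP], there are two kinds of query.

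**Correlated queries.** Let $p_1,\dots,p_d\in(0,1/2]$, let $\mathcal D=\bigotimes_i\mathrm{Ber}(p_i)$, and fix $\alpha\in(0,1)$. A query $q$ is generated from some $x\in S$. Independently for each $i$, the bit $q_i$ copies $x_i$ with probability $\alpha$ and is otherwise a fresh $\mathrm{Ber}(p_i)$ bit. The task is to return $x$. Write $\hat p=\alpha+(1-\alpha)p$.

**Adversarial queries.** Let $\mathrm{sim}(x,q)=|x\cap q|/\max(|x|,|q|)$ be the Braun-Blanquet similarity. In $(b_1,b_2)$-search, some $x\in S$ has $\mathrm{sim}(x,q)\ge b_1$. The task is to return $y\in S$ with $\mathrm{sim}(y,q)\ge b_2$.

For $0<b_2<b_1<1$ with $b_2<1/2$, define

$$
\kappa=\frac{1-b_2}{b_2},\qquad
\rho_F(b_1,b_2)=\log_\kappa\Big(1+\frac{\kappa-1}{b_1}\Big)-1 .
$$

Put $\rho_\alpha(p)=\rho_F(\hat p,p)$. By continuity, $\rho_\alpha(0)=0$ and $\rho_\alpha(1/2)=\frac{1-\alpha}{1+\alpha}$.

### Previous results

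* **Skewed random data.** Suppose $S\sim\mathcal D^n$ and $\sum_i p_i\ge C\ln n$, with $C$ large in terms of $\varepsilon$. The main theorem of [MMP] gives exponent $\rho_{\rm MMP}+\varepsilon$, where $\sum_i p_i^{1+\rho_{\rm MMP}}/\hat p_i=\sum_ip_i$. Relaxing independence is posed there as an open problem.
* **Random data with equal frequencies.** When all $p_i=p$, Ahle and Knudsen [AK] obtain $\rho_\alpha(p)$ and prove it optimal in the list-of-points model of [ALRW]. They remark that a reduction from worst-case to random instances is expected to exist.
* **Bucketing codes.** Dubiner [D] bounds data-independent bucketing for product distributions by a variational quantity. He shows that the bound is attained for a fixed finite set of coordinate types. For $p_i=1/2$, see also [MO, KL].
* **Arbitrary data.** To my knowledge, the best exponent for $(b_1,b_2)$-search is the smaller of
$$
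\rho_{\rm CP}=\frac{\ln b_1}{\ln b_2}\qquad\text{and}\qquad \rho_{\rm AR}=\frac{1-b_1}{1+b_1-2b_2},
$$
due to Christiani and Pagh [CP] and to Andoni and Razenshteyn [AR]. The first is optimal among data-independent locality-sensitive maps. The worst-case exponent of [AK] tends to it as the universe grows.

### New results

**Theorem 1 (arbitrary data and queries).** Fix $0<b_2<b_1<1$ with $b_2<1/2$, and fix $\varepsilon,c>0$. Put $\rho=\rho_F(b_1,b_2)$. Then $(b_1,b_2)$-search can be solved with

* query time $O(n^{\rho+\varepsilon}+|q|\log n)$,
* space $O(n^{1+\rho+\varepsilon}+\|S\|)$,
* expected construction time $O(n^{1+\rho+\varepsilon}+\|S\|\log n)$.

For every data set and query, the failure probability is at most $n^{-c}$. Moreover, $\rho_F<\min(\rho_{\rm CP},\rho_{\rm AR})$.

| $(b_1,b_2)$ | [CP] | [AR] | Theorem 1 |
|---|---|---|---|
| $(1/3,\,2/11)$ | 0.644 | 0.688 | **0.624** |
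| $(1/2,\,1/4)$ | 0.500 | 0.500 | **0.465** |
| $(3/4,\,1/4)$ | 0.208 | 0.200 | **0.183** |

For sets of equal size, substituting $b=2j/(1+j)$ gives the same improvement for Jaccard similarity $j$.

**Theorem 2 (correlated queries without independence).** For all $\alpha\in(0,1)$ and $\varepsilon,c>0$ there are $\delta,C_0>0$ with the following properties.

(a) Let $p\in[0,1/2]$, and let $R\subseteq[d]$ have mass $m=\sum_{i\in R}p_i\ge C_0\ln n$. Let $S$ be any data set such that, for all distinct $x,y\in S$,

$$
\big||x\cap R|-m\big|\le\delta m,\qquad
\Big|\sum_{i\in x\cap R}p_i-pm\Big|\le\delta m,\qquad
|x\cap y\cap R|\le(p+\delta)m. \tag{1}
$$

Then correlated queries can be answered within the bounds of Theorem 1, plus the cost of storing $R$, with $\rho=\rho_\alpha(p)$.

(b) Suppose $S\sim\mathcal D^n$ and $\sum_ip_i\ge C\ln n$ with $C\ge4C_0$. Form $R$ by taking items in increasing order of frequency until their mass reaches $C_0\ln n$, and put $p=\sum_{i\in R}p_i^2/m$. Then (1) holds with probability at least $1-n^{-c}$, and

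$$\rho_\alpha(p)\le\rho_{\rm MMP}+O(C_0/C).$$

If all items of $R$ have the same frequency, then $\rho_\alpha(p)<\rho_{\rm MMP}$.

For example, take $\alpha=2/3$ and equally many items of frequencies $1/4$ and $1/32$, as in Figure 1 of [MMP]. The exponent drops from $0.187$ to $0.111$. For independent items, this particular value also follows by running [AK] on the rare items. Theorem 2 needs only (1).

Our last result gives the best way to combine independent items of all frequencies, with no assumption on $\sum_ip_i$. Put $v_i=(1-\alpha)p_i(1-p_i)$ and

$$
\Phi_i(\theta)=\int_{v_i}^{p_i}\Big[(1+\theta)\ln\frac{1-t}{t}-\ln\frac{1-t-v_i}{t-v_i}\Big]_+dt,
\qquad
\rho^*=\max_{0\le\theta\le1}\Big(\theta-\frac{\sum_i\Phi_i(\theta)}{\ln n}\Big).
$$

**Theorem 3 (exact exponent for independent items).** Let $S\sim\mathcal D^n$ and consider correlated queries.

(a) Suppose $\min_ip_i\ge n^{-o(1)}$. For every $\varepsilon>0$ there is a data structure with expected query time $O(dn^{\rho^*+\varepsilon})$ and expected space $O(n^{1+\rho^*+\varepsilon}+dn)$. Its success probability is at least that of exhaustive maximum-likelihood search, minus $o(1)$.

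(b) For arbitrary frequencies, suppose a list-of-points scheme has failure probability $\delta$, expected query cost at most $W$, and expected space at most $nW$. Then $W\ge n^{\rho^*-\delta}-1$.

Relative to [D], Theorem 3 solves the variational problem explicitly for this model. It also attains the bound when the frequencies are all different and depend on $n$.

We will see that $\rho^*\ge\rho_\alpha(\min_ip_i)$. So improving the exponent of Theorem 1 on an open set of parameters would beat every list-of-points scheme on plain random data. We claim no lower bound for unrestricted data structures. The constants in Theorems 1 and 2 are very large.

**Method.** To prove Theorem 1, we decompose any data set into pieces that behave like skewed product distributions. This combines the clustering idea of [AR] with the energy increment of Frieze and Kannan [FK]. On each piece we use counting filters in the style of [D, AK]. The data and the query may be skewed differently on a piece. The main new ingredient, Lemma 5, implies that no such piece is harder than the random instance with equal frequencies.

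## 2. Preliminaries

Entropy $H$, mutual information $I$ and relative entropy $D$ use natural logarithms. A distribution $P$ on $\{0,1\}^2$ has marginals $P_1,P_2$.

We use the method of types. Let $Q$ be a possible empirical distribution of $k$ independent samples from a distribution $P$ on $s$ symbols. The probability of observing $Q$ lies between $(k+1)^{-s}e^{-kD(Q\|P)}$ and $e^{-kD(Q\|P)}$.

The value $\rho=\rho_F(b_1,b_2)$ is the unique solution in $(0,1)$ of

$$b_1=\frac{\kappa-1}{\kappa^{1+\rho}-1}. \tag{2}$$

With $\alpha=(b_1-b_2)/(1-b_2)$ and $\lambda=(1+\rho)/2$, this is equivalent to

$$\alpha=\frac{\kappa-\kappa^\rho}{\kappa^{1+\rho}-1}=\frac{\sinh((1-\lambda)\ln\kappa)}{\sinh(\lambda\ln\kappa)}. \tag{3}$$

**Lemma 4.** The function $\rho_\alpha(p)$ is strictly increasing in $p$, and $\rho_F<\min(\rho_{\rm CP},\rho_{\rm AR})$. Also $\hat p<p^{\rho_\alpha(p)}$ for $0<p\le1/2$.

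*Proof.* The right side of (3) strictly decreases in $\lambda$. It also strictly decreases in $\kappa$, because $z\coth z$ is increasing and $\lambda>1/2$. This proves monotonicity, and hence $\rho_F<\frac{1-\alpha}{1+\alpha}=\rho_{\rm AR}$.

The function $\rho\mapsto\ln\frac{\kappa^{1+\rho}-1}{\kappa-1}$ is strictly concave and equals $\rho\ln(\kappa+1)$ at $\rho=0$ and $\rho=1$. So (2) gives $b_1<b_2^{\rho_F}$, that is, $\rho_F<\rho_{\rm CP}$. This is also the last claim for $p<1/2$. For $p=1/2$ that claim reads $1/(1+\rho)<2^{-\rho}$, which holds on $(0,1)$. ∎

## 3. An extremal inequality

Fix $b_2\in(0,1/2)$ and $\rho\in(0,1)$, and put

$$\beta=\frac{\kappa-1}{\kappa^{1+\rho}-1}<1.$$

For a distribution $P$ on $\{0,1\}^2$, write $a=P_1(1)$, $b=P_2(1)$ and $w=P(1,1)$. For $\lambda\in[\rho,1]$, put $\mu=1+\rho-\lambda$ and

$$\Gamma_\lambda(Q,P)=\lambda D(Q_1\|P_1)+\mu D(Q_2\|P_2)-D(Q\|P).$$

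A distribution $Q$ with $\Gamma_\lambda(Q,P)>0$ will give a useful filter. We need the whole range of $\lambda$ to control time and space simultaneously.

**Lemma 5.** There are $c_0,c_1,c_2\ge0$, depending continuously on $\lambda\in[\rho,1]$ and satisfying $c_0b_2+c_1+c_2=\beta$, with the following property. If

$$w>L_\lambda(a,b):=c_0ab+c_1b+c_2a,$$

then $\Gamma_\lambda(Q,P)>0$ for some $Q$.

*Proof.* For $z\ge0$, let

$$\sigma_s(z)=\frac{(1+z)^s-1}{z}=s\int_0^1(1+tz)^{s-1}dt .$$

The function $\sigma_{1+\rho}$ is concave with positive derivative. For $0<s\le1$, the function $\sigma_s$ is nonincreasing. It is also log-convex, being an integral of log-convex functions. In particular, $\sigma_\lambda(z_1)\sigma_\mu(z_2)$ is jointly convex. With $K=\kappa^2-1$, the function

$$\Xi(z_0,z_1,z_2)=\sigma_{1+\rho}(z_0)-\sigma_\lambda(z_1)-\sigma_\mu(z_2)-K\beta\,\sigma_\lambda(z_1)\sigma_\mu(z_2)$$

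is therefore concave and nondecreasing in each variable.

Let $z^*=(Kb_2,K,K)$, and note that $Kb_2=\kappa-1$. We claim that $\Xi(z^*)\le0$. Put

$$s_1=\kappa^{2\lambda}-1,\qquad s_2=\kappa^{2\mu}-1,\qquad s=\kappa^{1+\rho}-1.$$

Since $(1+s_1)(1+s_2)=(1+s)^2$, the AM–GM inequality gives $s_1+s_2\ge2s$, and hence $s_1s_2\le s^2$. Therefore

$$s_1+s_2+\beta s_1s_2=2s+s^2-(1-\beta)s_1s_2\ge2s+\beta s^2=(\kappa+1)s .$$

As $K\,\Xi(z^*)=(\kappa+1)s-(s_1+s_2+\beta s_1s_2)$, the claim follows.

Let $c=(c_0,c_1,c_2)$ be the gradient of $\Xi$ at $z^*$, scaled by a positive factor so that $c_0b_2+c_1+c_2=\beta$. It is nonnegative and continuous in $\lambda$, and $c_0>0$. By concavity,

$$\Xi(z)\le0\qquad\text{whenever}\qquad c\cdot z=c\cdot z^*=K\beta. \tag{4}$$

Now suppose $w>L_\lambda(a,b)$. Then $a,b>0$, so we may put

$$Z=\frac{L_\lambda(a,b)}{K\beta}>0,\qquad z=\frac{(ab,\;b,\;a)}{Z}.$$

We have $c\cdot z=K\beta$ and $w/Z>K\beta$. Also $az_1=bz_2=z_0$ and $z_1z_2=z_0/Z$. For $(X,Y)\sim P$, inequality (4) gives

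$$
\begin{aligned}
\mathbb E\,(1+z_1X)^\lambda(1+z_2Y)^\mu
&=1+z_0\Big[\sigma_\lambda(z_1)+\sigma_\mu(z_2)+\frac wZ\sigma_\lambda(z_1)\sigma_\mu(z_2)\Big]\\
&>1+z_0\,\sigma_{1+\rho}(z_0)=(1+z_0)^{\lambda+\mu}.
\end{aligned}
$$

Thus $f=\frac{1+z_1X}{1+z_0}$ and $g=\frac{1+z_2Y}{1+z_0}$ have mean $1$, while $\mathbb Ef^\lambda g^\mu>1$. Let $Q$ be proportional to $Pf^\lambda g^\mu$. Gibbs' inequality gives

$$D(Q\|P)<\lambda\,\mathbb E_Q\ln f+\mu\,\mathbb E_Q\ln g\le\lambda D(Q_1\|P_1)+\mu D(Q_2\|P_2).\qquad∎$$

**Lemma 6.** For each $\eta>0$ there are $\gamma\in(0,1)$ and a finite set $\mathcal Q$ of rational distributions with the following property. If $\lambda\in[\rho,1]$ and $w\ge L_\lambda(a,b)+\eta$, then some $Q\in\mathcal Q$ satisfies $\Gamma_\lambda(Q,P)\ge\gamma$ and

$$a,b\in[\gamma,1-\gamma],\qquad P\ge\gamma\ \text{ on the support of }Q. \tag{5}$$

*Proof.* The pairs $(\lambda,P)$ in question form a compact set. For each pair, take $Q$ from Lemma 5 and perturb it to a rational distribution with the same support, keeping $\Gamma_\lambda>0$.

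Then $P$ is positive on the support of $Q$. Neither marginal of $P$ is a point mass: otherwise one marginal divergence would vanish and the other would be at most $D(Q\|P)$, giving $\Gamma_\lambda\le0$. So, for some $\gamma>0$, all the required inequalities hold with this $Q$ on a neighbourhood of $(\lambda,P)$. Take a finite subcover. ∎

## 4. The data structure

In this section vectors lie in $\{0,1\}^{d_0}$. Means, norms, measures and inner products refer to the uniform probability measure on $[d_0]$.

**Proposition 7.** Fix $b_1,b_2$ as in Theorem 1. Fix $\tau\in(0,1)$, $\rho\in(\rho_F(b_1,b_2),1)$ and $\varepsilon>0$. For any $n$ vectors there is a randomized structure with size and construction time $O(d_0n^{1+\rho})$ and query time $O(d_0n^\rho)$ such that:

* It only returns vectors $y$ with $\langle y,q\rangle\ge b_2\tau$.
* Suppose the query $q$ and a data vector $x$ have means at most $\tau$, and $\langle x,q\rangle\ge b_1\tau$. Then it returns a vector with probability $\Omega(n^{-\varepsilon})$.

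### 4.1 Constants and notation

By (2), $\beta<b_1$. Choose constants in the following order.

1. Put $\eta=(b_1-\beta)\tau/4$, and take $\gamma,\mathcal Q$ from Lemma 6.
2. Choose $\zeta\le\min(b_2\eta/2,\ \gamma^2/24)$ with $1/\zeta$ a positive integer.
3. Choose $\nu$ with $1/\nu$ a positive integer and $\xi:=\sqrt{2\nu}\le\gamma\eta\zeta^2$.
4. Let $k$ be a sufficiently large multiple of a common denominator of $\mathcal Q$.
5. Put $M=\lceil160e^{k^2}/\nu\rceil$.

Given a partition $\mathcal P$ of the coordinates, let $\bar y$ be obtained from $y$ by averaging over each class. Put $\tilde y=y-\bar y$. Call $y,y'$ *adjacent* if $\langle\tilde y,\tilde y'\rangle\ge\nu$. A vector may be adjacent to itself.

Suppose a list $y_1,\dots,y_{1/\nu}$ has no adjacent entries at distinct positions. Then $\|\nu\sum_j\tilde y_j\|^2\le2\nu$, so

$$\min_j\langle\tilde y_j,f\rangle\le\xi\qquad\text{for every }f\text{ with }\|f\|\le1. \tag{6}$$

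### 4.2 Construction

The structure is a forest. A node has a set $T$ of $N$ data points and a partition $\mathcal P$, with the invariant

$$\|\bar y-\bar y'\|_\infty\le\zeta\qquad(y,y'\in T).$$

Whenever we introduce a partition, we enforce the invariant by grouping the points according to which interval of length $\zeta$ contains each class mean. The roots are the groups for the trivial partition.

A node with $N\le e^{k^2}$ is a leaf. Any other node is processed in three steps.

**Centres.** Build a list of *witnesses* by repeatedly appending a point of $T$ that is adjacent to no earlier entry. Repetitions are allowed. Stop when the list has length $1/\nu$ or no such point exists. The *centres* are the witnesses together with $M$ independent uniform samples from $T$.

**Cluster children.** Assign each point that is adjacent to a centre to the first such centre. For each centre $y$, refine $\mathcal P$ by the bits of $y$ and group the assigned points as above. Each nonempty group, with the refined partition, is a child. Let $T_0$ be the set of unassigned points.

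**Filter children.** A *plan* consists of:

* two nonempty unions $G_1,G_2$ of classes of $\mathcal P$;
* nonnegative integers $k_1+k_2=k$, and integers $u_j,u_j'\in[0,k_j]$ for $j=1,2$;
* integers $A,B,J\in[0,k^2]$ which, with $\ell=\max(A,B)$, satisfy

$$J\le\min(A,B)+\rho\ell-\gamma k/2. \tag{7}$$

Note that (7) forces $\ell\ge\gamma k/4$.

A *filter* for the plan consists of $k_j$ independent uniform coordinates from $G_j$, for $j=1,2$. A data point *passes* it if, for both $j$, the point has exactly $u_j$ ones in the $j$-th sample. A query passes it if the same holds with $u'_j$ in place of $u_j$.

For every plan, draw $\lceil e^J\rceil$ independent filters. The *bucket* of a filter is the set of points of $T_0$ that pass it. Discard every bucket with more than $e^{\gamma k/4-A}N$ points. Cut each remaining bucket into at most $3e^{\gamma k/4+\ell-A}$ pieces of size at most $e^{-\ell}N$. This is possible because $e^{-\ell}N\ge1$. Each nonempty piece, with the partition $\mathcal P$, is a child.

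**Query.** Visit all roots. At a leaf, test all its points. At any other node, test the witnesses and visit all cluster children. Then, for each plan, count the filters that $q$ passes. If there are at most $20e^{J-B}$, visit all their children. Otherwise skip the plan. Return any tested point $y$ with $\langle y,q\rangle\ge b_2\tau$.

### 4.3 Time and space

Suppose $y$ is assigned to a centre $y'$, and let $\bar y^+$ be its average over the refined partition. The vector $\tilde y'$ is constant on the refined classes, so

$$\langle\bar y^+-\bar y,\tilde y'\rangle=\langle\tilde y,\tilde y'\rangle\ge\nu .$$

By Cauchy–Schwarz and Pythagoras, $\|\bar y^+\|^2\ge\|\bar y\|^2+\nu^2$. These squared norms lie in $[0,1]$. Hence every path contains at most $\nu^{-2}$ cluster steps, and every partition has at most $2^{\nu^{-2}}$ classes.

It follows that a node has $O(k^{11})$ plans, with an implied constant independent of $k$. It has at most $K_0$ cluster children, for some $K_0$ independent of $n$.

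By (7), the children $T'$ produced by one plan satisfy

$$\sum|T'|^{1+\rho}\le2e^J\cdot3e^{\gamma k/4+\ell-A}(e^{-\ell}N)^{1+\rho}\le6e^{-\gamma k/4}N^{1+\rho}.$$

Since $A+B-\ell=\min(A,B)$, those visited by a query satisfy

$$\sum|T'|^{\rho}\le20e^{J-B}\cdot3e^{\gamma k/4+\ell-A}(e^{-\ell}N)^{\rho}\le60e^{-\gamma k/4}N^{\rho}.$$

For large $k$, the sums over all plans are at most $N^{1+\rho}/2$ and $N^\rho/2$ respectively.

Put $C_r=0$ for $r>\nu^{-2}$, and $C_r=2+2K_0C_{r+1}$ otherwise. Consider a node of size $N$ reached after $r$ cluster steps. By induction from the leaves, the sizes of the nodes in its subtree sum to at most $C_rN^{1+\rho}$, and a query visits at most $C_rN^\rho$ of them. Building a node costs $O(d_0N)$ and visiting it costs $O(d_0)$. This proves the resource bounds.

### 4.4 Success probability

Suppose the query visits an internal node containing $x$. We show that, with probability at least $1/4$ over that node's randomness, it finds an answer there or visits a child containing $x$.

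This is immediate if a witness is an answer or is adjacent to $x$, so assume neither. The witness list then has full length, since otherwise $x$ could have been appended.

**Step 1: a good block for each $\lambda$.** Applying (6) with $f=-q$ gives a witness $y$ with $\langle\tilde y,q\rangle\ge-\xi$. Hence

$$\langle\bar x,\bar q\rangle=\langle\bar x,q\rangle\le\langle\bar y,q\rangle+\zeta\le b_2\tau+2\zeta .$$

On each class, let $a,b,w$ be the means of $x$, of $q$ and of their coordinatewise product. Fix $\lambda\in[\rho,1]$. Since $c_0\le1/b_2$, the average of $w-L_\lambda(a,b)$ over the classes, weighted by measure, is at least

$$b_1\tau-(c_1+c_2)\tau-c_0(b_2\tau+2\zeta)=4\eta-2c_0\zeta\ge3\eta .$$

As $w-L_\lambda\le1$, the classes with $w-L_\lambda\ge2\eta$ have total measure at least $\eta$. By pigeonhole, some union $G$ of these classes satisfies

$$G\text{ has measure at least }\eta\zeta,\qquad\bar x\text{ varies by at most }\zeta\text{ on }G. \tag{8}$$

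Let $P^G$ be the law of $(x_i,q_i)$ for uniform $i\in G$, with parameters $a_G,b_G,w_G$. By (8), $a_Gb_G$ exceeds the average of $ab$ on $G$ by at most $\zeta$. Therefore

$$w_G-L_\lambda(a_G,b_G)\ge2\eta-c_0\zeta\ge\eta.$$

Call a pair $(G,Q)$ *admissible* if $G$ is a union of classes satisfying (8), $Q\in\mathcal Q$, and (5) holds for $P^G$ and $Q$. By Lemma 6, for every $\lambda$ some admissible pair has $\Gamma_\lambda(Q,P^G)\ge\gamma$.

**Step 2: a good plan.** Consider the finite game whose rows are the admissible pairs, whose two columns are $\lambda=\rho$ and $\lambda=1$, and whose payoff is $\Gamma_\lambda$. Since $\Gamma_\lambda$ is affine in $\lambda$, Step 1 and the minimax theorem show that the value is at least $\gamma$. With two columns, some optimal strategy uses at most two rows, say $(G_1,Q^1)$ and $(G_2,Q^2)$. Write $P^j=P^{G_j}$.

Multiply the two weights by $k$ and round to $k_1+k_2=k$, with both divisible by the common denominator of $\mathcal Q$. The rounding error is bounded independently of $k$. Put $u_j=k_jQ^j_1(1)$, $u'_j=k_jQ^j_2(1)$, and

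$$
A=\Big\lfloor\sum_jk_jD(Q^j_1\|P^j_1)\Big\rfloor,\qquad
B=\Big\lfloor\sum_jk_jD(Q^j_2\|P^j_2)\Big\rfloor,
$$

$$
J=\Big\lceil\sum_jk_jD(Q^j\|P^j)+8\ln(k+1)\Big\rceil .
$$

By (5), all these divergences are at most $\ln(1/\gamma)$. So $A,B,J\le k^2$ for large $k$. The two columns of the game give

$$J\le\min(\rho A+B,\ A+\rho B)-\gamma k+O(\log k),$$

which implies (7) for large $k$. We have thus found a plan, and it does not depend on the node's randomness.

Say that a filter *captures* the pair if, for both $j$, the empirical law of $(x_i,q_i)$ on its $j$-th sample is $Q^j$. In that case both $x$ and $q$ pass. The method of types gives

$$\Pr[x\text{ passes}]\le e^{-A},\qquad\Pr[q\text{ passes}]\le e^{-B},\qquad\Pr[\text{capture}]\ge e^{-J}. \tag{9}$$

**Step 3: the bucket is small.** A *cell* is a set $\{i\in G_j:(x_i,q_i)=s\}$ with $s$ in the support of $Q^j$. There are at most eight cells, each of measure at least $\gamma\eta\zeta$. Call $y\in T$ *exceptional* if $|\langle\tilde y,1_E\rangle|>\xi$ for some cell $E$.

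Let $y$ be non-exceptional and let $E\subseteq G_j$ be a cell. The mean of $y$ on $E$ is within $\zeta$ of the mean of $\bar y$ on $E$. By the invariant and (8), it is therefore within $3\zeta$ of $a_{G_j}\in[\gamma,1-\gamma]$.

Condition on capture and on the cell containing each sampled coordinate. The sampled bits of $y$ are then independent. Each bit value has probability at most $1+3\zeta/\gamma$ times its probability under $\mathrm{Ber}(a_{G_j})$. Hence

$$\Pr[y\text{ passes}\mid\text{capture}]\le e^{3\zeta k/\gamma}\Pr[x\text{ passes}]\le e^{\gamma k/8-A}. \tag{10}$$

Next we bound the number of exceptional points in $T_0$. For $f=\pm1_E$, let $Y=\{y\in T:\langle\tilde y,f\rangle>\xi\}$. Each $y\in Y$ is adjacent to itself, since $\|\tilde y\|^2>\xi^2>\nu$. Let $n_y$ count the points of $Y$ adjacent to $y$, including $y$.

By (6), the adjacency graph on $Y$, with loops removed, has no independent set of size $1/\nu$. The Caro–Wei bound says that a graph has an independent set of size at least $\sum_y1/(\deg y+1)$. Thus $\sum_{y\in Y}1/n_y\le1/\nu$. The random centres give

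$$\Pr[y\in T_0]\le(1-n_y/N)^M\le\frac{N}{Mn_y}.$$

Sum over $y$ and over the at most 16 choices of $f$. The expected number of exceptional points in $T_0$ is at most $16N/(\nu M)\le e^{-A}N/10$.

**Step 4: conclusion.** By (9), (10) and Markov's inequality, we have the following bounds for our plan.

| Bad event | Probability at most |
|---|---|
| No filter captures the pair | $1/e$ |
| $q$ passes more than $20e^{J-B}$ filters | $1/10$ |
| $T_0$ has more than $e^{-A}N$ exceptional points | $1/10$ |
| More than $10e^{\gamma k/8-A}N$ non-exceptional points pass the first capturing filter | $1/10$ |

With probability more than $1/4$, none of these occurs. For large $k$, the first capturing bucket is then kept, and the query visits all its pieces. If $x\in T_0$, one of these pieces contains $x$. Otherwise $x$ lies in a cluster child, which is also visited.

Each filter step shrinks the node by a factor of at least $e^{\gamma k/4}$. So the depth is at most $\nu^{-2}+4\ln n/(\gamma k)$. Nodes use fresh randomness, so the success probability is at least $4^{-\text{depth}}$. For large $k$ this is $\Omega(n^{-\varepsilon})$. Proposition 7 follows. ∎

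## 5. Proofs of Theorems 1 and 2

**A size-bounded problem.** First suppose that all sets, including the query, have size at most $t$. Given that some $x$ has $|x\cap q|\ge b_1t$, we want $y$ with $|y\cap q|\ge b_2t$.

We use a standard dimension reduction. Fix a small constant $\tau$. Give each item a random vector in $\{0,1\}^{d_0}$ whose bits are independently $1$ with probability $1-e^{-\tau/t}$. Map a set to the bitwise OR of its items' vectors. Store the vectors of the items that occur in the data, and draw the others at query time.

Each bit of an image is $1$ with probability at most $\tau$. If $|y\cap q|=st$, a given bit is $1$ in both images with probability at least $1-e^{-s\tau}\ge s\tau-\tau^2$ and at most $s\tau+\tau^2$.

Take $d_0=O(\tau^{-4}\log n)$. By Hoeffding's inequality, with probability at least $1-n^{-c}/2$, all images have mean at most $\tau'=\tau(1+\tau)$, and every inner product with the query's image is within $2\tau^2$ of the corresponding $s\tau$.

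Apply Proposition 7 with $\tau'$ and

$$b_1'=\frac{b_1-2\tau}{1+\tau},\qquad b_2'=\frac{b_2+2\tau}{1+\tau}.$$

The close pair satisfies its hypothesis, and any returned $y$ has $|y\cap q|\ge b_2t$. Choose $\tau$ so small that we can use an exponent at most $\rho_F(b_1,b_2)+\varepsilon/3$, with success probability $\Omega(n^{-\varepsilon/3})$. Then $O(n^{\varepsilon/3}\log n)$ independent copies solve the size-bounded problem within the bounds of Theorem 1.

**Proof of Theorem 1.** Fix a small $\delta>0$. Group the data by size, rounded up to a power of $1+\delta$. Only $O(1)$ groups contain sizes within a factor $1/b_1$ of $|q|$.

For each such group, let $t$ be the least power of $1+\delta$ that is at least $|q|$ and at least the group's rounded size. Every $y$ in the group satisfies $t/(1+\delta)\le\max(|y|,|q|)\le t$. It therefore suffices to solve the size-bounded problem with thresholds $b_1/(1+\delta)$ and $b_2$. Each group needs only $O(1)$ values of $t$. Continuity of $\rho_F$ gives the stated bounds, and Lemma 4 gives the comparison. ∎

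**Proof of Theorem 2.** (a) Restrict all sets to $R$. If $q$ is generated from $x$, then for every $y\in S$,

$$\mathbb E|q\cap y|=\alpha|x\cap y|+(1-\alpha)\sum_{i\in y}p_i .$$

Take $C_0$ large in terms of $\delta$ and $c$. By (1) and Chernoff bounds, with probability at least $1-n^{-c}/2$,

$$|q|\le(1+2\delta)m,\qquad|q\cap x|\ge(\hat p-2\delta)m,\qquad|q\cap y|\le(p+2\delta)m\quad(y\ne x).$$

Put $t=(1+10\delta)m$. Let $b_1$ be the largest multiple of $\delta$ with $b_1t\le(\hat p-2\delta)m$. Let $b_2$ be the smallest multiple of $\delta$ with $b_2t>(p+2\delta)m$. For small $\delta$ we have $0<b_2<b_1<1$ and $b_2<1/2$. The only valid answer to this size-bounded problem is $x$.

Moreover, $(b_1,b_2)$ is within $O(\delta)$ of $(\hat p,p)$. The function $\rho_F$ extends continuously to the compact region $0\le b_2\le1/2$, $\max(b_2,\alpha/2)\le b_1\le1$. So for small $\delta$, uniformly in $p$, we have $\rho_F(b_1,b_2)\le\rho_\alpha(p)+\varepsilon/2$. Only finitely many pairs $(b_1,b_2)$ arise, so the constants are uniform too.

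(b) The three random quantities in (1) have means $m$, $pm$ and $pm$. Chernoff bounds and a union bound give (1).

Every item outside $R$ has $p_i\ge p$. For any item with $p_i\ge p$, Lemma 4 gives $\hat p_i<p_i^{\rho_\alpha(p)}$. If $\Delta=\rho_\alpha(p)-\rho_{\rm MMP}\ge0$, such an item therefore satisfies

$$p_i^{\rho_{\rm MMP}}/\hat p_i>p_i^{-\Delta}\ge2^\Delta .$$

The equation defining $\rho_{\rm MMP}$ now yields $\sum_ip_i\ge2^\Delta(\sum_ip_i-m)$, so $\Delta=O(C_0/C)$.

If all items of $R$ have the same frequency, then $p_i\ge p$ for every item. In that case $\Delta\ge0$ contradicts the defining equation. ∎

## 6. Proof of Theorem 3

### 6.1 Evaluating the integrals

For $v_i<t\le p_i$, let $P_{i,t}$ be the law on $\{0,1\}^2$ with

$$P_{i,t}(0,1)=P_{i,t}(1,0)=v_i,\qquad P_{i,t}(1,1)=t-v_i .$$

Its marginals are $\mathrm{Ber}(t)$. The planted pair $(x_i,q_i)$ has law $P_{i,p_i}$. Define, using continuity at $t=1/2$,

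$$r_i(t)=\frac{\ln\frac{1-t-v_i}{t-v_i}}{\ln\frac{1-t}{t}}-1 .$$

With $z=1-2t$ and $s=1/(1-2v_i)>1$, we have $1+r_i=\operatorname{artanh}(sz)/\operatorname{artanh}z$. The ratio of the derivatives, $s(1-z^2)/(1-s^2z^2)$, is increasing in $z$. So $r_i$ is positive and strictly decreasing in $t$. It equals $1$ when $t(1-t)=v_i$.

For larger $t$, the law $P_{i,t}$ has positive correlation $\alpha'=1-v_i/(t(1-t))$, and the definitions give $r_i(t)=\rho_{\alpha'}(t)$. In particular, $r_i(p_i)=\rho_\alpha(p_i)$.

For $\theta\in[0,1]$, put $t_i=p_i$ if $\theta\le r_i(p_i)$. Otherwise let $t_i$ solve $r_i(t_i)=\theta$. With $h$ the binary entropy, put

$$A_i=h(p_i)-h(t_i),\qquad J_i=H(P_{i,p_i})-H(P_{i,t_i}).$$

These depend continuously on $\theta$. The two logarithms in the definition of $\Phi_i$ are the derivatives of $h(t)$ and $H(P_{i,t})$. Therefore

$$\Phi_i(\theta)=(1+\theta)A_i-J_i\ge0. \tag{11}$$

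Since $\Phi_i(\theta)=0$ for $\theta\le\rho_\alpha(p_i)$, we also get $\rho^*\ge\rho_\alpha(\min_ip_i)$.

### 6.2 Upper bound

We use random codes on a constant number of blocks, as in [D]. We may assume $\varepsilon<1$.

Write $A=\sum_iA_i$ and $J=\sum_iJ_i$. If $A\le\ln n$ at $\theta=1$, choose $\theta=1$. Otherwise choose $\theta$ with $A=\ln n$. In both cases $A\le\ln n$ and $(1-\theta)(\ln n-A)=0$. So (11) gives $J\le2\ln n$ and

$$J-A\le J-2A+\ln n=\theta\ln n-\sum_i\Phi_i(\theta)\le\rho^*\ln n. \tag{12}$$

Let $U_i\sim\mathrm{Ber}\big(\frac{p_i-t_i}{1-2t_i}\big)$ independently, with $U_i=0$ if $t_i=p_i$. Draw a pair from $P_{i,t_i}$ and flip both bits if $U_i=1$. The result has law $P_{i,p_i}$, so we take it to be $(x_i,q_i)$. In this coupling,

$$I(U_i;x_i)=I(U_i;q_i)=A_i,\qquad I(U_i;x_i,q_i)=J_i\le\ln2 .$$

**Concentration.** For $z$ equal to $x_i$, $q_i$ or $(x_i,q_i)$, let $\iota=\ln(\Pr[z\mid U_i]/\Pr[z])$ be the information density. All atoms of $P_{i,p_i}$ have probability $\Omega(p_i)$. Hence $\iota\le\Lambda$ for some $\Lambda=o(\ln n)$.

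For $s\le\Lambda$ we have $s^2\le(\Lambda+2)(s-1+e^{-s})$. Since $\mathbb Ee^{-\iota}\le1$, it follows that $\mathbb E\iota^2\le(\Lambda+2)\mathbb E\iota$. A sum of these densities over any set of coordinates thus has variance $o(\ln^2n)$. By Chebyshev's inequality, there is $\Delta=o(\ln n)$ with $\Delta\to\infty$ such that each such sum is within $\Delta$ of its mean with probability $1-o(1)$.

**Construction.** Partition the coordinates into $O(1/\varepsilon)$ blocks $E$ with $J_E:=\sum_{i\in E}J_i\le(\varepsilon/2)\ln n$. Define $A_E$ similarly. For each block, draw $\lceil e^{J_E+2\Delta}\rceil$ independent codewords from the law of $U_E$. A codeword $u$ *accepts* a vector $z$ if

$$\Pr[x_E=z_E\mid U_E=u]\ge e^{A_E-\Delta}\Pr[x_E=z_E].$$

A *key* of $z$ is a tuple of indices of accepting codewords, one from each block. Store every data point under all its keys. A query looks up all its keys and returns the candidate $y$ that maximizes $\Pr[q\mid y]$.

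**Cost.** The codebooks take $O(dn^\varepsilon)$ space and can be scanned in that time. A fixed codeword accepts $z\sim\mathcal D$ with probability at most $e^{-A_E+\Delta}$, and the blocks are independent. So a vector has at most $e^{J-A}n^{o(1)}$ keys in expectation. The query meets at most $ne^{J-2A}n^{o(1)}$ entries of non-planted points in expectation. Now apply (12).

**Correctness.** Fix a block. Call a triple $(u,x_E,q_E)$ *good* if $u$ accepts both vectors and the joint information density is at most $J_E+\Delta$. In the coupling, the triple is good with probability $1-o(1)$. So, with probability $1-o(1)$ over $(x_E,q_E)$, it is good with conditional probability at least $1/2$.

For such a pair, the density bound shows that an independently drawn codeword makes a good triple with probability at least $e^{-J_E-\Delta}/2$. Some codeword therefore accepts both vectors, except with probability $\exp(-e^\Delta/2)=o(1)$. By a union bound over the blocks, $x$ is a candidate with probability $1-o(1)$. It is then returned whenever exhaustive search, with the same tie-breaking, returns it. This proves (a).

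### 6.3 Lower bound

A *list-of-points scheme* [ALRW] is a possibly random family of pairs $(X_u,Y_u)$ of subsets of $\{0,1\}^d$, chosen independently of the data and query. List $u$ stores the data points in $X_u$. A query opens and scans every list with $q\in Y_u$. It succeeds if one of these lists contains the planted point.

Put $a_u=\mathcal D(X_u)$ and $b_u=\mathcal D(Y_u)$. The expected query cost is at least $\mathbb E\sum_ub_u(1+(n-1)a_u)$. So the hypotheses of (b) imply

$$\mathbb E\sum_ua_u\le W,\qquad\mathbb E\sum_ub_u\le W,\qquad\mathbb E\sum_una_ub_u\le W. \tag{13}$$

We use the sharp biased hypercontractive inequality.

**Theorem (Oleszkiewicz [O]; see [OD, Section 10.2]).** Let $0<t\le1/2$, $\omega=\ln\frac{1-t}t$ and $1/2<\lambda<1$. On $\mathrm{Ber}(t)$, let $T_sf=sf+(1-s)\mathbb Ef$ with $s\ge0$. Then $\|T_sf\|_2\le\|f\|_{1/\lambda}$ whenever

$$s^2\le\frac{\sinh((1-\lambda)\omega)}{\sinh(\lambda\omega)},$$

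where the ratio is read as a limit at $t=1/2$.

Fix $0<\theta<1$ and put $\lambda=(1+\theta)/2$.

**One coordinate.** Let $P=P_{i,t_i}$. Since $r_i(t_i)\ge\theta$, equation (3) shows that the correlation of $P$ is at most the ratio above. The theorem and Cauchy–Schwarz give

$$\mathbb E_P\,f(X)^\lambda g(Y)^\lambda\le(\mathbb Ef\cdot\mathbb Eg)^\lambda\qquad(f,g\ge0).$$

Given a law $Q$, take $f=Q_1/P_1$ and $g=Q_2/P_2$. Gibbs' inequality then gives $D(Q\|P)\ge\lambda D(Q_1\|P_1)+\lambda D(Q_2\|P_2)$. Equivalently,

$$F(Q):=H(Q)-\lambda H(Q_1)-\lambda H(Q_2)\le\mathbb E_Q\psi,\qquad\psi(j,j')=\ln\frac{(P_1(j)P_2(j'))^\lambda}{P(j,j')},$$

with equality at $Q=P$.

If $t_i<p_i$, then $r_i(t_i)=\theta$, which says that $\psi(0,0)=\psi(1,1)$. The laws $P$ and $P_{i,p_i}$ agree off the diagonal. So in all cases $\psi$ has mean $F(P)$ under $P_{i,p_i}$.

Let $V$ be any random variable jointly distributed with $(x_i,q_i)$. Averaging the last inequality over the conditional laws given $V$, and using (11), we obtain

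$$\lambda I(V;x_i)+\lambda I(V;q_i)-I(V;x_i,q_i)\le F(P)-F(P_{i,p_i})=\Phi_i(\theta). \tag{14}$$

**All coordinates.** Fix the lists, and let $\delta'$ be their failure probability. Let $U$ be the first $u$ with $x\in X_u$ and $q\in Y_u$. If there is none, put $U=\bot$, with $a_\bot=b_\bot=1$.

As in the standard converse for the Gray–Wyner problem [GW], put $V_i=(U,x_{<i},q_{<i})$. Independence of the coordinates and the chain rule give

$$I(U;x,q)=\sum_iI(V_i;x_i,q_i),\quad I(U;x)\le\sum_iI(V_i;x_i),\quad I(U;q)\le\sum_iI(V_i;q_i).$$

Since $U$ is a function of $(x,q)$, we have $I(U;x,q)=H(U)$. Given $U=u$, the vector $x$ lies in a set of measure $a_u$. So $I(U;x)\ge\mathbb E\ln(1/a_U)$, and likewise $I(U;q)\ge\mathbb E\ln(1/b_U)$.

Let $\pi$ be the law of $U$. Put $m_u=n^\theta(a_ub_u)^\lambda$ for each list, and $m_\bot=1$. Summing (14) and applying Jensen's inequality gives

$$\sum_i\Phi_i(\theta)\ge\mathbb E\ln\frac{\pi(U)}{(a_Ub_U)^\lambda}\ge(1-\delta')\theta\ln n-\ln\Big(1+\sum_{u\ne\bot}m_u\Big).$$

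By weighted AM–GM,

$$m_u=(na_ub_u)^\theta a_u^{1-\lambda}b_u^{1-\lambda}\le\theta\,na_ub_u+(1-\lambda)(a_u+b_u).$$

So (13) gives $\mathbb E\sum_{u\ne\bot}m_u\le W$. Averaging over the choice of lists and using concavity of the logarithm yields

$$\ln(1+W)\ge(\theta-\delta)\ln n-\sum_i\Phi_i(\theta).$$

By continuity this also holds at $\theta=0$ and $\theta=1$. Maximizing over $\theta$ proves (b). ∎
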